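# The A∞ structure of strand algebras: a complete formula, its complexity, and formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathews constructed A∞ operations on the homology of the strand algebra of an arc diagram, and gave partial criteria for their nonvanishing. We determine these operations on all inputs: they count bracketings, or equivalently configurations of points with prescribed cross-ratios. Nonvanishing is decided by a greedy algorithm when no critical pair is doubly occupied, and is ⊕P-complete in general. We also classify the formal strand algebras, for every arc diagram and every number of strands, and show that Mathews's bound on the arity of the operations is optimal.

## 1. Introduction

We work over $\mathbb F_2$. Let $\mathcal Z$ be an arc diagram with $k$ matched pairs. Let $A(\mathcal Z)=\bigoplus_i A(\mathcal Z,i)$ be its strand algebra, where $i$ is the number of strands. Its homology $H$ is the contact category algebra of a quadrangulated surface [M1].

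The *H-data* of a strand diagram consists of the steps it covers and its two idempotents. Each H-data summand of $H$ has dimension at most one [LOT1]. An *input* is a tensor product $M=M_1\otimes\dots\otimes M_n$ of nonzero homogeneous classes. We write $[M]$ for the nonzero class with the H-data of $M$, when there is one.

### Previous results

From an ordering of the pairs, Mathews [M2] constructs a minimal A∞ structure $(X_n)$ on $H$. Each value $X_n(M)$ is $0$ or $[M]$. The best criteria I know are his.

* If $X_n(M)\neq0$, then $M$ has exactly $n-2$ critical pairs and is tight elsewhere [M2, Theorem 1.2]. Hence $X_n=0$ for $n>k+2$. This condition is sufficient for $n=3$, but not for $n=4$.
* A further necessary condition and a sufficient condition are given in terms of trees [M2, Proposition 1.3, Theorem 1.4]. The latter excludes on-on doubly occupied pairs, and Mathews notes that it is far from necessary.

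Formality has been decided for particular families. Dyckerhoff, Jasso and Lekili [DJL] prove it for a standard diagram of the disc. Lu and Wang [LW] decide it for a family of diagrams of the annulus, with two strands and in characteristic zero.

### New results

A *proper interval* is an interval $I\subset[1,n]=\{1,\dots,n\}$ with $2\le|I|\le n-1$. A *bracketing* is a set of $n-2$ proper intervals, any two nested or disjoint. Bracketings correspond to planar binary trees.

A *quartet* $Q=ab|cd$ consists of four distinct points $a,b,c,d$, in cyclic order in $\{0,\dots,n\}$, divided into the halves $\{a,b\}$ and $\{c,d\}$. An interval $I$ *displays* $Q$ if $I\cap Q$ is one of the halves.

Given a list of quartets $Q_1,\dots,Q_{n-2}$, the *colour* of $I$ is the least $j$ such that $I$ displays $Q_j$, if there is one. A bracketing is *rainbow* if its members all have colours and these are distinct. Let $N(Q_1,\dots,Q_{n-2})$ be the number of rainbow bracketings.

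Each critical pair of an input determines a quartet, recording which factors cover the steps around it (§2).

**Theorem A (all operations).** *Let $n\geq 2$. Suppose $M$ is viable, has exactly $n-2$ critical pairs, and is tight elsewhere. List the quartets of the critical pairs in the order of the pairs. Then*
$$X_n(M)=N(Q_1,\dots,Q_{n-2})\,[M].$$
*For all other inputs $X_n(M)=0$.*

*Moreover, put $t_0=\infty$ and*
$$\rho_{ab|cd}=\frac{|t_a-t_b|\,|t_c-t_d|}{|t_a-t_c|\,|t_b-t_d|}.$$
*For all large $K$, the integer $N$ is the number of real configurations $t_1<\dots<t_n$, up to affine maps, with $\rho_{Q_j}=\exp(-K^j)$ for every $j$.*

For example, $N(12|30,\,12|40)=1$ but $N(12|40,\,12|30)=0$, so the answer depends on the ordering.

**Theorem B (complexity).**

1. *If no critical pair is doubly occupied, then $N\in\{0,1\}$, and the greedy procedure of §4 decides whether $X_n(M)\ne0$ in polynomial time.*
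2. *In general, deciding from $\mathcal Z$, the ordering and $M$ whether $X_n(M)\neq0$ is ⊕P-complete, even for pointed matched circles.*

The remaining results do not depend on Mathews's choice of model. Let $\Gamma(\mathcal Z)$ be the multigraph whose vertices are the pairs and whose edges are the steps between consecutive places. It is the dual graph of the quadrangulation. Call an algebra *formal* if its minimal model is A∞-isomorphic to its homology with no higher operations. We impose no grading condition on the isomorphism.

**Theorem C (formality).** *The algebra $A(\mathcal Z,i)$ is non-formal if and only if $2\le i\le k-2$ and $\Gamma(\mathcal Z)$ contains one of the following four-vertex graphs as a subgraph, not necessarily induced:*

* *the claw $K_{1,3}$;*
* *the path with edge multiplicities $(1,2,1)$;*
* *the path with edge multiplicities $(3,1,1)$.*

*In particular, for any pointed matched circle of genus $g$, the algebra $A(\mathcal Z,i)$ is formal exactly when $i\in\{0,1,2g-1,2g\}$.*

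**Theorem D (sharp arity).** *For every positive multiple $k$ of $6$, there is an arc diagram with $k$ pairs such that $m_{k+2}\neq0$ in every minimal model $(m_n)$ that preserves H-data.*

The tree expansion in §3 is the standard one [Me, KS]. The link between trees and cross-ratios comes from tropical geometry [Ty, Go]. The quadruples attached to a bracketing in §§5 and 7 are those studied in [Si]. Proposition 6.1 extends a duality that [LOT2] proves for pointed matched circles.

## 2. The local structure

### Arc diagrams

A pair $P=\{p,q\}$ has four *half-steps*: $p_-$ just before $p$, $p_+$ just after $p$, and likewise $q_\pm$. Define the *successor* of a half-step by the cycle
$$p_+\to p_-\to q_+\to q_-\to p_+ .$$
A step is a $+$ half-step glued to a $-$ half-step. Half-steps at the ends of the intervals of $\mathcal Z$ are unglued, and are never covered.

A *successor walk* in $\Gamma$ leaves each vertex by the successor of the half-step by which it arrived. Such a walk follows either the underlying 1-manifold or the result of surgery on it. The definition of an arc diagram says that neither has a circle component. Thus **a partial gluing of $+$ half-steps to $-$ half-steps defines an arc diagram exactly when it has no closed successor walk**.

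In particular $\Gamma$ has no loops, and walks of length two give the following.

**Lemma 2.1.** *Suppose edges $a,b$ both join $P$ to $V$, and $b$ is the successor of $a$ at $P$. Then $a$ is not the successor of $b$ at $V$.*

### The algebra

We recall facts from [M2, §2], in a different notation. The diagrams covering some step twice span an acyclic ideal [LOT1, Theorem 9]. In the quotient $A'$, the summand with H-data $(h,s,t)$ is
$$A'(h,s,t)=\bigotimes_P L(h_P,s_P,t_P). \tag{1}$$
Here $L$ is the *local algebra*, products are taken factorwise, and the differential is that of the tensor product.

The algebra $L$ has idempotents $e_0$ (off) and $e_1$ (on). It is generated over these by
$$p_-,q_-\in e_0Le_1,\qquad p_+,q_+\in e_1Le_0,\qquad c_p,c_q\in e_1Le_1,$$
where $c_p$ covers $p_-$ and $p_+$. A product covering a half-step twice is zero. We also have
$$p_-q_+=0,\quad q_-c_p=p_-p_+q_-,\quad c_pq_+=q_+p_-p_+,\quad c_pc_q=c_qc_p,\quad \partial c_p=p_+p_-, \tag{2}$$
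and the same relations with $p$ and $q$ exchanged.

Consider a word in distinct half-steps with alternating signs. It is a non-backtracking walk on the 4-cycle above. So it is either *forward*, each letter being followed by its successor, or *backward*. Words of length at most one count as backward. The summands of $L$ are as follows [M2, Table 1].

* The summand of a backward word has one-dimensional homology, represented by any backward word in it. These words are the *tight diagrams*. The only other basis element in such a summand is $c_pc_q$.
* The summand of $p_+p_-$ has basis $p_+p_-,c_p$ and is acyclic. The same holds for $q$.
* All other summands are zero.

### Inputs

An input $M$ is *viable* if consecutive idempotents match and no step is covered twice. At each pair, concatenating representatives of the factors of a viable input gives its *local word*. In Mathews's terminology the pair is:

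* *tight* if the word is backward;
* *twisted* if it is $p_+p_-$ or $q_+q_-$;
* *singular* if it is $p_-q_+$ or $q_-p_+$;
* *critical* if it is forward of length 3 or 4. Length 4 is the *doubly occupied* case.

A forward word of length 3 or 4 has the H-data of a backward word. So $[M]$ exists exactly when every pair is tight or critical. We then call $M$ *admissible*.

The letters of a forward word lie in distinct factors of $M$. In particular, an admissible input of length two is tight everywhere and has nonzero product.

At a critical pair $P$, let the *time* $\tau$ of a half-step be the index of the factor covering it, or $0$ if it is uncovered. The quartet of $P$ is
$$Q_P=\tau(p_+)\,\tau(p_-)\mid\tau(q_+)\,\tau(q_-).$$
Write $M_I=\bigotimes_{j\in I}M_j$. Then **$M_I$ is twisted at $P$ if and only if $I$ displays $Q_P$**.

We construct inputs by assigning times in $[1,n]$ to some steps, so that at each pair the times are distinct and the signs alternate in time. The factor $M_j$ covers the steps of time $j$. The signs determine the on/off states of the pairs that are touched, and each other pair may be given either state. The result is a viable input, because each factor has at most one letter at each pair.

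## 3. Proof of Theorem A

Let $\bar A$ be the quotient of $A'$ by the ideal spanned by diagrams with a local factor $c_pc_q$. Define a linear map $\eta$ on each summand of $\bar A$ as follows. At the least pair whose local summand is of the acyclic type, apply $p_+p_-\mapsto c_p\mapsto0$. If there is no such pair, put $\eta=0$. Then $\eta^2=0$. Let $\pi:\bar A\to H$ send tight diagrams to their classes and all other diagrams to zero.

Mathews's construction [M2, §5.1] produces an A∞ quasi-isomorphism $f:H\to A(\mathcal Z)$ preserving H-data. Write $\bar f_n$ for its components in $\bar A$. The map $\bar f_1$ chooses tight diagrams, and $\bar f_n$ and $X_n$ vanish on non-viable inputs. For $n\ge2$ we have $\bar f_n=\eta\bar U_n$ and $X_n=\pi\bar U_n$, where
$$\bar U_n=\sum_{j=1}^{n-1}\bar f_j\cdot\bar f_{n-j}+\sum_{j=2}^{n-1}\ \sum_{a+b=n-j}\bar f_{n-j+1}(1^{\otimes a}\otimes X_j\otimes1^{\otimes b}).$$
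The second sum lies in the image of $\eta$, so both $\eta$ and $\pi$ kill it. Hence
$$\bar f_n=\eta\sum_j\bar f_j\cdot\bar f_{n-j},\qquad X_n=\pi\sum_j\bar f_j\cdot\bar f_{n-j}.$$

By induction, $X_n(M)$ is a sum over bracketings $T$. The term of $T$ multiplies the $\bar f_1(M_j)$ according to $T$, applies $\eta$ after forming each $I\in T$, and applies $\pi$ at the end.

We may assume that $M$ is admissible. A subword of a backward word is backward, so $M_I$ can be twisted only at critical pairs of $M$. The copy of $\eta$ at $I$ therefore acts at the least critical pair whose quartet $I$ displays, and is zero if there is none. By (1), we can evaluate the term of $T$ one pair at a time.

At a tight pair the result is a tight diagram. At a critical pair $P$ there are three cases.

* **No copy of $\eta$ acts at $P$.** The local word contains $p_-q_+$ or $q_-p_+$, so the result is zero.
* **Exactly one copy acts.** Up to exchanging $p$ and $q$, the result is one of
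 $$q_-c_p,\quad c_pq_+,\quad q_-c_pq_+,\quad c_pq_+q_-,\quad q_+q_-c_p .$$
 Each is a tight diagram by (2).
* **At least two copies act.** If two act on the same letters $p_+p_-$, the second kills $c_p$. Otherwise the local product is $c_pc_q$, which is zero in $\bar A$.

Thus $T$ contributes $[M]$ exactly when its $n-2$ members are assigned bijectively to the critical pairs, and contributes zero otherwise. This proves the formula.

The same argument determines $\bar f_n(M)$, for viable $M$ without singular pairs. One sums over those $T$ for which the members of $T\cup\{[1,n]\}$ have distinct least twisted pairs, including every critical pair of $M$. The term of $T$ is obtained by making the corresponding $n-1$ substitutions $p_+p_-\mapsto c_p$.

**Cross-ratios.** Fix a bracketing $T$. For $I\in T\cup\{[1,n]\}$, let $y_I$ be the gap $t_{i+1}-t_i$ between the two children of $I$. Normalise $y_{[1,n]}=1$. The numbers
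$$\ell_I=\log(y_{\mathrm{parent}(I)}/y_I),\qquad I\in T,$$
are coordinates on the configuration space. Splitting recursively at a largest gap shows that the orthants $\{\ell\ge0\}$ cover this space as $T$ varies, and that an interior point of one lies in no other.

Let $J$ be the smallest member of $T\cup\{[1,n]\}$ containing $a$ and $b$. Then $|t_a-t_b|/y_J$ is $1$ plus a sum of monomials in the $e^{-\ell_I}$. Also $-\log y_J$ is the sum of the $\ell_I$ with $a,b\in I$. Therefore
$$-\log\rho_{Q_j}=\sum_{I\in T\text{ displays }Q_j}\ell_I+u_j(e^{-\ell}),$$
where $u_j$ is smooth on $[0,1]^{n-2}$.

At a solution in this orthant, an interval of colour $i$ has $\ell_I\le K^i+O(1)$. If colour $j$ were missing from $T$, the $j$th equation would give $K^j=O(K^{j-1})$. So for large $K$ the bracketing $T$ must be rainbow.

Suppose $T$ is rainbow, and order its members by colour. The linear part of the system is then a lower unitriangular matrix $B$. Every solution in the orthant has $\ell_j=K^j+O(K^{j-1})$, and so lies in the region where all $\ell_j\ge K/2$. For large $K$, the map
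$$\ell\mapsto B^{-1}\big((K^j)_j-u(e^{-\ell})\big)$$
is a contraction of this region into itself. So the orthant contains exactly one solution, and it is an interior point. ∎

## 4. The greedy criterion

Put $m=n-2\ge1$. Say that a proper interval $I$ *cuts* the list if it displays $Q_m$ and meets no other $Q_j$ in exactly two points. It then determines two shorter lists.

* The *inner list* consists of the $Q_j$ with at least three points in $I$. A point outside $I$ is renamed $0$.
* The *outer list* consists of the other $Q_j$ with $j<m$, with $I$ collapsed to one point.

**Lemma 4.1.** *In a rainbow bracketing, the interval of colour $m$ cuts the list. If $I$ cuts, then rainbow bracketings containing $I$ correspond bijectively to pairs of rainbow bracketings of the inner and outer lists. There are none unless the inner list has $|I|-2$ members.*

*Proof.* Two nested or disjoint intervals cannot divide four points into halves in different ways. A rainbow bracketing displays every $Q_j$, so any member meeting $Q_j$ in exactly two points displays it. This gives the first claim.

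Suppose $I$ cuts. Among the $Q_j$ with $j<m$, an interval inside $I$ can display only inner quartets. An interval containing $I$ or disjoint from $I$ can display only outer ones. In each case it displays a quartet exactly when its image displays the image of that quartet. The remaining claims follow. ∎

Now suppose that no critical pair is doubly occupied, so that every quartet contains $0$. Write $Q_m=ab|c0$, disregarding the order within the halves. For $S\subset[1,n]$, let $e(S)$ be the number of $j<m$ with $Q_j\subset S\cup\{0\}$.

**Greedy procedure.** Accept if $n=2$. Otherwise take a longest interval $I\supset\{a,b\}$ with $e(I)=|I|-2$. Reject if there is none, or if $I$ does not cut. Otherwise accept exactly when the procedure accepts both the inner and outer lists.

*Proof of Theorem B(1).* The procedure removes one quartet at each step, so it runs in polynomial time. If it accepts, then $N\geq1$ by Lemma 4.1. We show that in any rainbow bracketing, the interval $I$ of colour $m$ is the one chosen. Uniqueness and acceptance then follow by induction.

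First we prove a sparsity bound. Suppose a list of quartets containing $0$ has a rainbow bracketing, with $I_j$ of colour $j$. Then
$$\#\{j:Q_j\subset S\cup\{0\}\}\le|S|-2\qquad\text{whenever } |S|\ge2. \tag{3}$$
Indeed, for these $j$ the sets $I_j\cap S$ are distinct, because for $i<j$ the interval $I_i$ displays $Q_i$ and $I_j$ does not. They are nested or disjoint, and have sizes between $2$ and $|S|-1$. There are at most $|S|-2$ such sets.

By Lemma 4.1, $e(I)=|I|-2$. Let $J\supset\{a,b\}$ be any interval with $e(J)=|J|-2$. Applying (3) to $I\cap J$ gives
$$e(I\cup J)\ge e(I)+e(J)-e(I\cap J)\ge|I\cup J|-2 .$$
Suppose $J\not\subset I$, and let $S$ be the image of $I\cup J$ after collapsing $I$. Then $|S|\ge2$, and $S\cup\{0\}$ contains at least $|I\cup J|-|I|=|S|-1$ outer quartets. This contradicts (3) for the outer list. Hence $J\subset I$. ∎

## 5. Proof of Theorem B(2)

Theorem A shows that the problem lies in ⊕P.

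**Every list of quartets occurs.** Make one pair for each quartet, and give its half-steps the times prescribed by that quartet. Glue each half-step of nonzero time to a new pair of its own. The graph is a forest, so this is an arc diagram. The resulting input has the given quartets and is tight at the new pairs.

To obtain a pointed matched circle, concatenate the intervals. Surgery now gives one arc and some circles, and each circle passes through a junction. For each circle add a pair, with one place at such a junction and the other at the top of the interval. This merges the circle into the arc. Keep the added pairs off and uncovered.

It therefore suffices to show that $N\bmod2$ is ⊕P-hard. Given a graph $G$, we construct a list for which $N$ is the number of independent sets of $G$.

The parity of that number is well known to be ⊕P-hard. Indeed, take a CNF formula and add the clauses $x\vee\bar x$. Make a vertex for each literal and each clause. Join opposite literals, and join each clause to its literals. An independent set of literals has an odd number of extensions by clause vertices exactly when it is a satisfying assignment.

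**The frame.** We will divide $[1,n]$ into consecutive blocks $B_1,\dots,B_r$, with $r\ge2$ and each block of size 3, 4 or 5. The *frame* consists of the blocks and the unions $B_1\cup\dots\cup B_j$ for $2\le j<r$.

For each frame interval $[a,b]$, take the *boundary quartet*
$$D[a,b]=\{a,b\}\mid\{b+1,a-1\}\pmod{n+1}.$$
Only $[a,b]$ displays it. Put these $2r-2$ quartets first in the list. A rainbow bracketing must then consist of the frame and a bracketing of each block.

**Wires and plugs.** Blocks of size 3 are *connectors*, and their two subintervals of size 2 are *sockets*. The proper intervals of the other blocks are *ports*.

Each port $[a,b]$ will be attached to its own socket $[c,c+1]$ by the quartet $\{a,b\}|\{c,c+1\}$. Order these quartets by decreasing port length. A port displays exactly the quartets of the ports it contains, so it has its own colour. An attached socket has the colour of its port, and an unattached socket has no colour.

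A bracketing uses exactly one socket in each connector. The rainbow condition therefore says the following.

* If both sockets of a connector are attached (a *wire*), exactly one of the two ports is used.
* If only one is attached (a *plug*), its port is not used.

In either case the bracketing of the connector is determined.

**Variable blocks.** In a block $12345$, plug the ports $123$, $234$ and $345$. The remaining bracketings are
$$\{12,34,1234\}\quad\text{and}\quad\{23,45,2345\},$$
since each interval in either set is compatible with just one in the other. Group these six ports into three *terminals* $(t,t')$, with $t$ from the first set and $t'$ from the second. A terminal is *true* if $t$ is used, and *false* if $t'$ is used. The three terminals are all true or all false.

**Edge blocks.** In a block $1234$, plug $23$. The remaining bracketings are $\{123,12\}$, $\{12,34\}$ and $\{34,234\}$. So the terminals $(123,34)$ and $(234,12)$ take each pair of values except (true, true), exactly once.

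**Assembly.** To *join* terminals $(t,t')$ and $(s,s')$, wire $t$ to $s'$ and $t'$ to $s$. This forces equal values.

Represent a vertex of degree $d$ by a chain of $\max(d,1)$ joined variable blocks. Represent an edge by an edge block, joined to a free terminal in the chain of each endpoint. For every leftover terminal, wire $t$ to $t'$, which imposes no condition.

Each variable or edge block $B$ has $2(|B|-2)$ unplugged ports. So the number of wires is $\sum(|B|-2)$ over these blocks. The number of ports is twice the number of wires plus the number of plugs, which equals $\sum(|B|-2)=n-2r$ over all blocks. Hence the list has $n-2$ quartets, as required. Its size is linear in that of $G$, and its rainbow bracketings correspond bijectively to the independent sets of $G$. ∎

## 6. Proof of Theorem C

### The formal cases

Relabelling every half-step by its successor reverses all signs and preserves successor walks. It therefore gives an arc diagram $\mathcal Z^*$.

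**Proposition 6.1.** *The algebras $A(\mathcal Z,i)$ and $A(\mathcal Z^*,k-i)$ are quasi-isomorphic.*

*Proof.* Let $L^*$ be $L$ with its half-steps relabelled in this way and with $e_0,e_1$ exchanged.

Mathews's construction and the argument of §3 apply to $L$ itself. In the resulting minimal model, $X_2$ concatenates backward words whenever the result is backward. The operation $X_3$ is nonzero exactly on forward words of three letters, and $X_n=0$ for $n\ge4$. This description is invariant under the relabelling, so $L$ and $L^*$ have the same minimal model.

Apply the bar and cobar constructions to this model, over $\mathbb F_2e_0\oplus\mathbb F_2e_1$. This gives a differential algebra $E$ and quasi-isomorphisms $L\leftarrow E\to L^*$ preserving H-data.

Formula (1), with products covering a step twice set to zero, defines a differential algebra from each of $L$, $E$ and $L^*$. By the Künneth formula, the induced maps are quasi-isomorphisms. The algebra obtained from $L$ is $A'(\mathcal Z)$. The algebra obtained from $L^*$ is $A'(\mathcal Z^*)$ with on and off exchanged. ∎

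With at most one strand the differential vanishes. So by Proposition 6.1, $A(\mathcal Z,i)$ is formal for $i\in\{0,1,k-1,k\}$.

Now suppose $\Gamma$ contains none of the three graphs. The algebra $A(\mathcal Z,i)$ is a direct sum of tensor products of strand algebras of the components, and these operations preserve formality. So we may assume that $\Gamma$ is connected. The previous paragraph handles $k\le3$, so let $k\ge4$.

There is no claw, so the underlying simple graph is a path or a cycle. There is no $(1,2,1)$ path, so only the end edges of a path can be multiple. There is no $(3,1,1)$ path, so these edges are at most double.

Suppose an admissible input were critical at $P$. Then $P$ has degree three and is joined by two edges $a,b$ to a vertex $V$ of degree two. Both edges are covered, at distinct times, say $a$ first.

The local word at $V$ is $ab$, so $a$ and $b$ have opposite signs. They are therefore consecutive in the forward word at $P$. By Lemma 2.1, $ab$ is forward at $V$ too, which contradicts admissibility. Hence $X_n=0$ for all $n\ge3$, and the algebra is formal.

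### An obstruction

In the rest of this section $H$ denotes the homology of $A(\mathcal Z,i)$. A Hochschild cochain preserving H-data has the form $M\mapsto\gamma(M)[M]$, where $\gamma$ is a function on admissible inputs.

The *faces* of an input are obtained by deleting the first or last factor, or by multiplying two neighbouring factors whose product is nonzero. Admissible inputs of length two have nonzero product. So for admissible $M$, the coefficient $\delta\gamma(M)$ is the sum of $\gamma$ over the admissible faces of $M$.

**Lemma 6.2.** *Suppose $A(\mathcal Z,i)$ is formal. Then $X_3=0$. Moreover, there is a function $\gamma$ such that $X_4(M)=\delta\gamma(M)[M]$ for every admissible $M$ of length four with a critical pair.*

*Proof.* Take an A∞ isomorphism $g$ from $(H,X)$ to the algebra $H$. We may assume that $g_1$ is the identity. The morphism equation in arity three gives $X_3=\delta g_2$.

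Hochschild cohomology can be computed relative to the separable subring of idempotents, and it is graded by the free abelian group on the steps. The relative cochains of degree zero are exactly those preserving H-data. So $X_3$ is the coboundary of such a cochain. An input of length three with a critical pair has no admissible face. Hence $X_3=0$.

The equation in arity four now reads $X_4=\delta g_3+g_2\smile g_2$, with $g_2$ a cocycle. In characteristic two the Hochschild cohomology ring is commutative [Ge], so squaring is additive. It also doubles degrees. Taking the component of degree zero gives $[X_4]=[u]^2$, for a 2-cocycle $u$ preserving H-data.

Finally, $(u\smile u)(M)$ is a multiple of $M_1M_2M_3M_4$, which vanishes if $M$ has a critical pair. ∎

To prove non-formality, it therefore suffices to find either a nonzero value of $X_3$, or an *odd cycle*. By this we mean a set of admissible inputs of length four, each with a critical pair, such that their admissible faces cancel in pairs and $X_4$ is nonzero on an odd number of them.

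### The non-formal cases

Let $2\le i\le k-2$. We use inputs supported on the given subgraph, and denote a factor by the edges it covers. In each input exactly two of the four vertices will be on. We keep a fixed set of $i-2$ other vertices on.

Any three edges at a vertex form a forward word in exactly one order. At times $r<s<t$, that word has quartet $rs|t0$ if it starts with $+$, and $st|0r$ if it starts with $-$.

**The claw.** Take its three edges in forward order at the centre. Initially either the centre and one leaf are on, or two leaves are on. Theorem A gives $X_3\neq0$.

**The path $(1,2,1)$.** Let $u$ join $U$ to $V$, let $a,b$ join $V$ to $P$, and let $w$ join $P$ to $W$. Consider the forward orders of $\{a,b,w\}$ at $P$ and of $\{a,b,u\}$ at $V$.

If $a,b$ have equal signs, then $w$ and $u$ are the middle letters. In the inputs below, exactly one of the sets $\{P,W\}$ and $\{V,U\}$ is then initially on.

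If $a,b$ have opposite signs, they are consecutive in both words, and in the same order by Lemma 2.1. Exactly one vertex of each of these sets is then initially on.

If the orders are $awb$ and $bua$, the input $(a,wu,b)$ is critical at $P$ and tight elsewhere, so $X_3\ne0$.

Up to exchanging $a$ with $b$ and reversing the path, the other possibilities are listed below. In the first three rows the two words start with opposite signs, so by symmetry we may assume that the word at $P$ starts with $+$.

| Orders at $P$, $V$ | Input with $N=1$ | Its quartets | Input with $N=0$ | Its quartets |
|---|---|---|---|---|
| $awb,\ aub$ | $(a,w,u,b)$ | $12\mid40,\ 34\mid01$ | $(a,u,w,b)$ | $13\mid40,\ 24\mid01$ |
| $abw,\ abu$ | $(a,b,u,w)$ | $12\mid40,\ 23\mid01$ | $(a,b,w,u)$ | $12\mid30,\ 24\mid01$ |
| $wab,\ uab$ | $(u,w,a,b)$ | $23\mid40,\ 34\mid01$ | $(w,u,a,b)$ | $13\mid40,\ 34\mid02$ |
| $wab,\ abu$ | $(w,a,b,u)$ | $12\mid30,\ 23\mid40$, or $23\mid01,\ 34\mid02$ | none | |

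The rainbow bracketings in the first three rows are $\{12,34\}$, $\{123,23\}$ and $\{23,234\}$. In the last row the bracketing is $\{12,123\}$ or $\{234,34\}$.

In every input, deleting an end factor leaves a forward word of length two at $P$ or $V$. Neighbouring factors multiply to zero unless they are $u$ and $w$. So in each of the first three rows, the two inputs have the same single admissible face. The input in the last row has none. Each row is thus an odd cycle.

**The path $(3,1,1)$.** Let $a,b,c$ join $V$ to $P$, let $w$ join $P$ to $W$, and let $u$ join $W$ to $U$. By Lemma 2.1, we may name the edges so that $abc$ is forward at both $P$ and $V$. Consider the six inputs
$$(w,a,b,c),\quad(a,b,c,w),\quad(u,a,b,c),\quad(a,u,b,c),\quad(a,b,u,c),\quad(a,b,c,u).$$
While $a,b,c$ are applied, exactly one of $P,V$ is on. In the first two inputs, choose the state of $U$ so that exactly one of $W,U$ is on at those times. In the last four this is automatic.

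There are two versions of the input $(a,b,c)$, one with $W$ on and one with $U$ on. Each of the first two inputs has a single admissible face, and these faces are the two versions. The admissible faces of the last four inputs cancel telescopically, leaving the same two versions. So all faces cancel.

In each of the last four inputs, the two quartets divide the same four points differently, so $N=0$. For the first two there are two cases.

* If $a$ is $+$ at $V$, their lists are $(12|34,\,23|40)$ and $(23|41,\,12|30)$, with $N=1$ and $N=0$.
* If $a$ is $-$ at $V$, their lists are $(23|41,\,34|02)$ and $(12|34,\,23|01)$, with $N=0$ and $N=1$.

Hence the six inputs form an odd cycle. In all the lists used in this subsection, no interval displays both quartets, so the ordering of the pairs does not matter.

Finally, consider a pointed matched circle of genus $g\ge2$. Its graph is connected, with $k=2g$ vertices and $2k-1$ edges. The connected graphs with $k\geq4$ that avoid the three subgraphs were described above, and have at most $k+1$ edges. So one of the subgraphs occurs. ∎

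## 7. Proof of Theorem D

Call a list of quartets *rigid* if every proper interval meets some quartet in exactly two points.

**Lemma 7.1.** *Let $M$ be admissible of length $n$, with a rigid list of quartets. Then $m_n(M)=X_n(M)$ in every minimal model preserving H-data.*

*Proof.* By uniqueness of minimal models, there is an A∞ isomorphism $g:(H,X)\to(H,m)$ preserving H-data, with $g_1$ the identity. For each proper interval $I$, the input $M_I$ has a forward local word of length two. So its summand of $H$ is zero, and both $X_{|I|}$ and $g_{|I|}$ vanish on $M_I$. The morphism equation on $M$ reduces to $X_n(M)=m_n(M)$. ∎

The next lemma is a degree argument in the style of Tucker's lemma.

**Lemma 7.2.** *Let $n\geq4$ and let $T_0$ be a bracketing. For each $[a,b]\in T_0$, divide the four points of $D[a,b]$ into a quartet in either of the two possible ways. The resulting list, in any order, is rigid, and $N$ is odd.*

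*Proof.* A proper interval either belongs to $T_0$ or partly overlaps some member of $T_0$. In both cases it contains exactly two points of that member's boundary quartet. So the list is rigid.

For a proper interval $I$, let $Q_j$ be the first quartet that it meets in exactly two points. Label $I$ by $+j$ if it displays $Q_j$, and by $-j$ otherwise. Nested or disjoint intervals never have opposite labels.

The bracketings are the facets of a simplicial $(n-3)$-sphere, dual to the associahedron. The labels define a simplicial map from this sphere to the boundary of the cross-polytope with vertices $\pm1,\dots,\pm(n-2)$. By the first paragraph of the proof of Lemma 4.1, the rainbow bracketings are exactly the facets mapping onto $\{+1,\dots,+(n-2)\}$. So $N\bmod2$ is the degree of this map modulo 2.

Changing the division of $Q_j$ exchanges the labels $\pm j$, which preserves that degree. We may therefore use the boundary quartets themselves. For these, $T_0$ is the only rainbow bracketing. ∎

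It remains to realise such a list with no auxiliary pairs. Let $r\ge2$ be even, $k=3r$ and $n=3r+2$. Let $T_0$ consist of the intervals
$$[1,3j-1],\quad[3j,3j+1],\quad[1,3j+1]\qquad(1\le j\le r).$$
Put $\epsilon_j=(-1)^j$. Take pairs $A_j,B_j,C_j$ whose half-steps, in successor order, have the following times and signs.

| Pair | Times | Signs |
|---|---|---|
| $A_j$ | $0,\ 1,\ 3j-1,\ 3j$ | $-\epsilon_j,\ \epsilon_j,\ -\epsilon_j,\ \epsilon_j$ |
| $B_j$ | $3j-1,\ 3j,\ 3j+1,\ 3j+2$ | $\epsilon_j,\ -\epsilon_j,\ \epsilon_j,\ -\epsilon_j$ |
| $C_j$ | $0,\ 1,\ 3j+1,\ 3j+2$ | $-\epsilon_j,\ \epsilon_j,\ -\epsilon_j,\ \epsilon_j$ |

Leave the half-steps of time $0$ unglued. Glue the others as follows:

* at time $1$, glue $A_j$ to $A_{j+1}$ and $C_j$ to $C_{j+1}$ for odd $j$;
* at time $2$, glue $A_1$ to $B_1$;
* at time $3j$, glue $A_j$ to $B_j$;
* at time $3j+1$, glue $B_j$ to $C_j$;
* at time $3j+2$ with $1\le j<r$, glue $B_j$ to $A_{j+1}$ and $C_j$ to $B_{j+1}$;
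* at time $3r+2$, glue $B_r$ to $C_r$.

Every gluing joins opposite signs. Time increases along a successor walk, except when the walk enters $B_j$ at time $3j+2$ and leaves at time $3j-1$. A closed walk must make such a turn.

If $j>1$, the walk then enters $C_{j-1}$ at its last time and stops. If $j=1$, it visits $A_1,B_1,C_1,B_2,A_2$ at times $2,3,4,5,6$ and stops. So there is no closed successor walk, and we have an arc diagram with $k$ pairs.

The times define an input $M$ of length $k+2$ that is critical at every pair. Its quartets have the form in Lemma 7.2. By that lemma, Theorem A and Lemma 7.1, we have $m_{k+2}(M)=[M]\neq0$ in every minimal model preserving H-data. ∎
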